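# A short proof that operadic categories are the algebras for modified décalage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner, Kock and Weber proved that operadic categories are the algebras for a modified décalage monad. We derive this theorem, including the construction of the monad, from one elementary lifting lemma. The key is a class of *cartesian* maps, between the strict and the lax ones, which are exactly the maps whose lifts are strict. This also shows that the monad is itself induced by a comonad, as in the unary case, so that no passage through lax-operadic categories is needed.

## 1. Introduction

Let $\mathcal S$ be the category of the sets $\underline n=\{1,\dots,n\}$, $n\ge 0$, and all functions. Let $\mathrm{Cat}_{\ell t}$ be the category of small categories with a chosen terminal object in each connected component, and functors preserving these objects. Let $\mathrm{OpCat}$ be the category of operadic categories of Batanin and Markl [BM1]. We give a new proof of the main theorem of [GKW].

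**Theorem A** ([GKW, Theorem 27]). *The category of algebras for the modified décalage monad $\tilde{\mathsf D}_m$ on $\mathrm{Cat}_{\ell t}/\mathcal S$ is isomorphic to $\mathrm{OpCat}$.*

### Previous work

The only written proof of Theorem A that I know is the original one [GKW, §§3, 5–7]. It has five stages.

1. Beck's comonadicity theorem identifies $\mathrm{Cat}_{\ell t}$ with the coalgebras for décalage.
2. A factorisation system on $\mathrm{Cat}$ is constructed and lifted to $\mathrm{Cat}_{\ell t}$. A theorem of Im and Kelly, and Beck's theory of liftings, then give a comonad $\mathsf D_m$ on the arrow category of $\mathrm{Cat}$ and identify its coalgebras.
3. The lax slice $\mathrm{Cat}/\!/\mathcal S$ is embedded in the arrow category. Its image is shown to be closed under $\mathsf D_m$, and the coalgebras there are computed.
4. Lax-operadic categories are introduced and shown to be the algebras for the induced monad.
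5. This monad is restricted to strict maps. The comonad cannot be so restricted, because its counit is not strict.

The authors remark that a hands-on verification is possible, but do not carry it out. Such a verification would have to check the monad laws, and would not by itself show that the monad comes from a comonad.

The unary case has been studied further in [BM2, H, MT]. For general operadic categories, Lack [L] gives a different characterisation, by skew monoidal categories. Batanin, Kock and Weber [BKW] give another, by pseudo-simplicial groupoids, which rests on a coherence theorem.

### What is new

We replace the five stages by Lemma 1 and its direct consequences. The only outside results used are that universal arrows determine an adjunction, and that an adjunction generates a monad and a comonad [ML, IV.1 and VI.1]. The proof needs no comonadicity theorem, factorisation system, lifting of comonads or lax-operadic category, and no monad law has to be checked.

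The proof also gives a stronger result. We define a subcategory $\mathrm{Cart}$ with $\mathrm{Cat}/\mathcal S\subset\mathrm{Cart}\subset\mathrm{Cat}/\!/\mathcal S$, on which the obstruction in stage 5 disappears.

**Theorem B.** *The comonad $\mathsf D_m$ restricts to $\mathrm{Cart}$. Its category of coalgebras there is isomorphic to the strict slice $\mathrm{Cat}_{\ell t}/\mathcal S$, and the induced monad is $\tilde{\mathsf D}_m$. Hence*
$$\mathrm{OpCat}\;\cong\;\bigl(\mathrm{Cart}^{\mathsf D_m}\bigr)^{\tilde{\mathsf D}_m}.$$

Section 2 contains the definitions, and Section 3 the whole proof of Theorems A and B. Section 4, which is not needed for them, recovers the other two main theorems of [GKW].

The construction $T$ below, its projection $p$, and the matching of axioms with algebra laws are due to [GKW]. Lemma 1(b) extends the universal property of ordinary décalage in their proof of Proposition 5. Lemma 1(a) is the familiar fact that a fibre of a fibre map of finite sets is a fibre; compare Lack's double slice condition [L]. Similar cartesian transformations, between finite chains, occur in Barwick's work [Ba].

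## 2. Definitions

### Categories over $\mathcal S$

A *category over $\mathcal S$* is a small category $\mathcal C$ with a *cardinality* functor $|{-}|\colon\mathcal C\to\mathcal S$. For $f\colon Y\to X$ in $\mathcal C$ and $i\in|X|$, put
$$[f,i]=\{\,j\in|Y| : |f|(j)=i\,\}.$$
Let $\varepsilon_{f,i}\colon |f|^{-1}(i)\to|Y|$ be the unique increasing injection in $\mathcal S$ with image $[f,i]$. This defines the object $|f|^{-1}(i)$ of $\mathcal S$. For $g\colon Z\to Y$, define $|g|^{|f|}_i\colon|fg|^{-1}(i)\to|f|^{-1}(i)$ by
$$\varepsilon_{f,i}\circ|g|^{|f|}_i=|g|\circ\varepsilon_{fg,i}.\tag{1}$$

A *lax map* $F\colon\mathcal B\to\mathcal C$ is a functor together with functions $F_X\colon|X|\to|FX|$, natural in $X$, called its *components*. We write $Fi$ for $F_X(i)$. Lax maps compose by $(GF)_X=G_{FX}\circ F_X$ and form the category $\mathrm{Cat}/\!/\mathcal S$. By naturality, for $f\colon Y\to X$ and $i\in|X|$, the component $F_Y$ restricts to a function
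$$[f,i]\longrightarrow[Ff,Fi].\tag{2}$$
We call $F$

- *strict* if its components are identities, so that it is just a functor commuting with cardinalities;
- *cartesian* if all the functions (2) are increasing bijections.

Strict maps are cartesian, and cartesian maps are closed under composition. Let $\mathrm{Cart}$ be the category of categories over $\mathcal S$ and cartesian maps.

A category over $\mathcal S$ is *rooted* if each connected component has a chosen terminal object, its *root*, of cardinality $\underline1=\{\ast\}$. Write $\tau_X\colon X\to uX$ for the arrow from $X$ to its root. Rooted categories and root-preserving lax maps form $\mathrm{Cat}_{\ell t}/\!/\mathcal S$. The subcategory of strict maps is $\mathrm{Cat}_{\ell t}/\mathcal S$.

### Operadic categories

An *operadic category* [BM1; GKW, Definition 1] is a rooted category $\mathcal C$ with functors $\varphi_{X,i}\colon\mathcal C/X\to\mathcal C$, for $X\in\mathcal C$ and $i\in|X|$, written
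$$f\mapsto f^{-1}(i),\qquad (g\colon fg\to f)\mapsto g^f_i .$$
Axiom (A1), that roots have cardinality $\underline 1$, is part of being rooted. The other axioms are as follows, for all $W\xrightarrow{h}Z\xrightarrow{g}Y\xrightarrow{f}X$, all $i\in|X|$ and all $j\in|f|^{-1}(i)$, with $\varepsilon j=\varepsilon_{f,i}(j)$.

- **(A2)** $(1_X)^{-1}(i)$ is a root.
- **(A3)** $|f^{-1}(i)|=|f|^{-1}(i)$ and $|g^f_i|=|g|^{|f|}_i$.
- **(A4)** $\tau_X^{-1}(\ast)=X$ and $f^{\tau_X}_\ast=f$.
- **(A5)** $(g^f_i)^{-1}(j)=g^{-1}(\varepsilon j)$ and $(h^{fg}_i)^{g^f_i}_j=h^g_{\varepsilon j}$.

An *operadic functor* is a strict root-preserving map $F$ with $F(f^{-1}(i))=(Ff)^{-1}(i)$ and $F(g^f_i)=(Fg)^{Ff}_i$.

### Modified décalage

For a category $\mathcal C$ over $\mathcal S$, put
$$T\mathcal C=\sum_{X\in\mathcal C,\ i\in|X|}\mathcal C/X .$$
Its objects are pairs $(f,i)$ with $f\colon Y\to X$ and $i\in|X|$, and its arrows have the form $g\colon(fg,i)\to(f,i)$. Give these the cardinalities $|f|^{-1}(i)$ and $|g|^{|f|}_i$ respectively. Then $T\mathcal C$ is rooted, with roots $(1_X,i)$, and the arrow from $(f,i)$ to its root is $f$.

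The *projection* $p\colon T\mathcal C\to\mathcal C$ sends $(f,i)$ to the domain of $f$ and sends $g$ to $g$. Its components are $p_{(f,i)}=\varepsilon_{f,i}$, which are natural by (1). In particular, $p$ sends the only element of $|(1_X,i)|$ to $i$.

## 3. The proof

### 3.1 The lifting lemma

**Lemma 1.** *Let $\mathcal C$ be a category over $\mathcal S$, let $\mathcal B$ be rooted, and let $F\colon\mathcal B\to\mathcal C$ be a lax map.*

(a) *The projection $p\colon T\mathcal C\to\mathcal C$ is cartesian.*

(b) *There is exactly one root-preserving lax map $F^\sharp\colon\mathcal B\to T\mathcal C$ with $pF^\sharp=F$. With $i_B=F_{uB}(\ast)$, it is given by*
$$F^\sharp B=(F\tau_B,\,i_B),\qquad F^\sharp g=Fg,\qquad \varepsilon_{F\tau_B,i_B}\circ F^\sharp_B=F_B.\tag{3}$$

(c) *$F^\sharp$ is strict if and only if $F$ is cartesian.*

*Proof.* (a) Take $g\colon(fg,i)\to(f,i)$ and $j\in|(f,i)|$. By (1), an element $k\in|(fg,i)|$ lies over $j$ exactly when $\varepsilon_{fg,i}(k)\in[g,\varepsilon j]$. Now $\varepsilon_{fg,i}$ is an increasing injection whose image $[fg,i]$ contains $[g,\varepsilon j]$. So it restricts to an increasing bijection from the set of these $k$ onto $[g,\varepsilon j]$.

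(b) *Uniqueness.* Let $G$ preserve roots and satisfy $pG=F$. Then $G(uB)=(1_{FuB},i)$ for some $i$, and $i=(pG)_{uB}(\ast)=i_B$. The arrow $G\tau_B$ ends at this root and projects to $F\tau_B$, so its domain $GB$ is $(F\tau_B,i_B)$. The other two equations in (3) say that $pG=F$ on arrows and on components. They determine $G$ because $\varepsilon$ is injective.

*Existence.* For $g\colon A\to B$ we have $i_A=i_B$ and $\tau_A=\tau_Bg$, so $Fg$ is an arrow $F^\sharp A\to F^\sharp B$. Thus (3) defines a functor. It preserves roots, since $\tau_B$ is an identity when $B$ is a root. By (2), $F_B$ restricts to
$$|B|=[\tau_B,\ast]\longrightarrow[F\tau_B,i_B],\tag{4}$$
so it factors through $\varepsilon_{F\tau_B,i_B}$. This defines $F^\sharp_B$. These functions are natural in $B$ because the $F_B$ are natural and the $\varepsilon$'s are natural and injective.

(c) If $F^\sharp$ is strict, then $F=pF^\sharp$ is cartesian by (a). If $F$ is cartesian, then (4) is an increasing bijection. So $F_B=\varepsilon_{F\tau_B,i_B}$ by the definition of $\varepsilon$, and $F^\sharp_B$ is an identity. ∎

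### 3.2 The monad

Lemma 1 says that $p\colon T\mathcal C\to\mathcal C$ is a universal arrow to $\mathcal C$ from each of the forgetful functors
$$\mathrm{Cat}_{\ell t}/\!/\mathcal S\longrightarrow\mathrm{Cat}/\!/\mathcal S,\qquad\qquad \mathrm{Cat}_{\ell t}/\mathcal S\longrightarrow\mathrm{Cart}.\tag{5}$$
So each has right adjoint $T$, with counit $p$. In both cases the action on maps, the unit, and the multiplication of the induced monad are
$$TF=(Fp)^\sharp,\qquad\eta=1^\sharp,\qquad\mu=Tp,$$
and the induced comonad is $(T,p,\eta_T)$. The second monad and comonad are therefore restrictions of the first. From (3) we read off
$$\eta X=(\tau_X,\ast),\quad\eta f=f;\qquad\qquad TF(f,i)=(Ff,Fi),\quad TF(g)=Fg.\tag{6}$$

### 3.3 Its algebras

**Proposition 2.** *The category of algebras for $(T,\eta,\mu)$ on $\mathrm{Cat}_{\ell t}/\mathcal S$ is isomorphic to $\mathrm{OpCat}$.*

*Proof.* Let $\mathcal C$ be rooted. A functor $\varphi\colon T\mathcal C\to\mathcal C$ is a family of functors $\varphi_{X,i}\colon\mathcal C/X\to\mathcal C$. It preserves roots exactly when (A2) holds, and commutes with cardinalities exactly when (A3) holds. Assume both. Strict maps are equal when their underlying functors are, so by (6) the unit law $\varphi\eta=1$ is (A4).

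Let $F\colon\mathcal B\to\mathcal C$ be any lax map. By (6), the functor $\varphi\circ TF$ acts on an object $(a,j)$ and an arrow $b\colon(ab,j)\to(a,j)$ of $T\mathcal B$ by
$$(a,j)\mapsto(Fa)^{-1}(Fj),\qquad b\mapsto(Fb)^{Fa}_{Fj}.\tag{7}$$

First take $\mathcal B=T\mathcal C$. Then $b$ and $a$ are arbitrary composable arrows
$$(fgh,i)\xrightarrow{\ h\ }(fg,i)\xrightarrow{\ g\ }(f,i),$$
and $j\in|f|^{-1}(i)$. The triple $(Fb,Fa,Fj)$ is $(h^{fg}_i,g^f_i,j)$ for $F=\varphi$, and $(h,g,\varepsilon j)$ for $F=p$. So by (7), the associative law $\varphi\circ T\varphi=\varphi\circ Tp$ is (A5).

Next take for $F$ a strict root-preserving map between two algebras. By (7), the homomorphism law $F\circ\varphi=\varphi\circ TF$ says that $F$ is an operadic functor. ∎

### 3.4 Coalgebras

It remains to see that this monad is the one induced on the coalgebras of modified décalage.

**Proposition 3.** *For both adjunctions (5), the comparison functor $\mathcal C\mapsto(\mathcal C,\eta)$ is an isomorphism onto the category of coalgebras.*

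*Proof.* By (6), an object $X$ is a root exactly when $\eta X$ is one. So $\eta$ determines the roots, and the comparison is injective on objects.

Let $\sigma\colon\mathcal C\to T\mathcal C$ be a coalgebra, so that $p\sigma=1$ and $T\sigma\circ\sigma=\eta_{T\mathcal C}\circ\sigma$. Call $U\in\mathcal C$ a root if $\sigma U$ is one. Write $\sigma X=(t,i)$, where $t$ has domain $X$. By (6), the second law gives $\sigma t=\tau_{\sigma X}$, so $t$ is an arrow from $X$ to a root.

By the first law, $\sigma$ is injective on objects and arrows. As $T\mathcal C$ is rooted, each component of $\mathcal C$ therefore has only one root $U$, and each of its objects has only one arrow to $U$. Also $|U|$ is a retract of $|\sigma U|=\underline1$, so $|U|=\underline1$. Thus $\mathcal C$ is rooted, and $\sigma=1^\sharp=\eta$ by Lemma 1(b).

The comparison is clearly faithful. To see that it is full, let $F$ satisfy $\eta\circ F=TF\circ\eta$. The right side preserves roots and $\eta$ reflects them, so $F$ preserves roots. If $F$ is cartesian, the right side is strict. Since $\eta$ is strict, $F$ is then strict. ∎

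### 3.5 Proof of Theorems A and B

We compare with the definitions in [GKW]. Their comonad $\mathsf D_m$ sends a functor $P\colon\mathcal E\to\mathcal C$ to
$$\textstyle\sum_{e\in\mathcal E}\mathcal E/e\longrightarrow\sum_{e\in\mathcal E}\mathcal C/Pe .$$
Its counit consists of the domain projections. Its comultiplication $\delta$ and the maps $D_mF$ preserve the identity arrows, which are the chosen terminal objects of the slices.

To apply it to a category over $\mathcal S$, one takes $\mathcal E$ to be the category of elements of $|{-}|$. The codomain above is then $T\mathcal C$, and the fibre over $(f,i)$ is $[f,i]$, taken with its inherited order. So $D_m\mathcal C=T\mathcal C$ with counit $p$, as displayed in [GKW, (6.2)–(6.3)].

The rest of the structure is forced. Since $p\circ D_mF=Fp$ and $p\circ\delta=1$, Lemma 1(b) gives $D_mF=TF$ and $\delta=\eta_T$. Thus our comonad on $\mathrm{Cat}/\!/\mathcal S$ is $\mathsf D_m$.

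By Proposition 3, its forgetful–cofree adjunction is the first adjunction in (5). By definition [GKW, Definitions 23 and 26], $\tilde{\mathsf D}_m$ on $\mathrm{Cat}_{\ell t}/\mathcal S$ is the restriction to strict maps of the monad of this adjunction. By §3.2 that restriction exists and is the monad of the second adjunction.

Theorem A is now Proposition 2. Theorem B follows from it and from Proposition 3 for the second adjunction. ∎

## 4. The unary and lax theorems

### The unary case

A category over $\mathcal S$ whose cardinalities are all $\underline1$ is just a category, and a lax map between two such is just a functor. For such $\mathcal C$, the category $T\mathcal C=\sum_X\mathcal C/X$ is of the same kind. So our comonad restricts to $\mathrm{Cat}$, where it is the ordinary décalage comonad $\mathsf D$. Propositions 2 and 3 restrict with it.

**Corollary 4** ([GKW, Proposition 5 and Theorem 10]). *We have $\mathrm{Cat}^{\mathsf D}\cong\mathrm{Cat}_{\ell t}$. The category of algebras for the induced monad is isomorphic to the category of unary operadic categories, that is, those whose cardinalities are all $\underline 1$.*

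In particular, the base category in Theorem A may also be written $\mathrm{Cat}^{\mathsf D}/\mathcal S$.

### The lax case

For a lax map $F$, let $\bar F\colon|f|^{-1}(i)\to|Ff|^{-1}(Fi)$ be the function (2), transported along the increasing enumerations. By (3), it is the component of $TF$ at $(f,i)$.

A *lax-operadic category* is a rooted category with functors $\varphi_{X,i}$ and functions $\gamma_{f,i}\colon|f|^{-1}(i)\to|f^{-1}(i)|$. These satisfy (A2) and the following axioms, where $\gamma j=\gamma_{f,i}(j)$.

- **(L3)** $|g^f_i|\circ\gamma_{fg,i}=\gamma_{f,i}\circ|g|^{|f|}_i$.
- **(L4)** Axiom (A4) holds, and $\gamma_{\tau_X,\ast}=1_{|X|}$.
- **(L5)** $(g^f_i)^{-1}(\gamma j)=g^{-1}(\varepsilon j)$, $\ (h^{fg}_i)^{g^f_i}_{\gamma j}=h^g_{\varepsilon j}$, and $\gamma_{g^f_i,\gamma j}\circ\bar\gamma=\gamma_{g,\varepsilon j}$.

Here $\bar\gamma$ is the map induced by $\gamma_{fg,i}$ from the fibre of $|g|^{|f|}_i$ at $j$ to the fibre of $|g^f_i|$ at $\gamma j$.

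A *lax-operadic functor* is a root-preserving lax map $F$ with
$$F(f^{-1}(i))=(Ff)^{-1}(Fi),\qquad F(g^f_i)=(Fg)^{Ff}_{Fi},\qquad F_{f^{-1}(i)}\circ\gamma_{f,i}=\gamma_{Ff,Fi}\circ\bar F.\tag{8}$$

**Corollary 5** (cf. [GKW, Theorem 24]). *The category of algebras for $\tilde{\mathsf D}_m$ on $\mathrm{Cat}_{\ell t}/\!/\mathcal S$ is isomorphic to the category of lax-operadic categories.*

*Proof.* Axioms (A2) and (L3) say that $\varphi$, with components $\varphi_{(f,i)}=\gamma_{f,i}$, is a root-preserving lax map $T\mathcal C\to\mathcal C$. We repeat the proof of Proposition 2, now comparing components as well. Formula (7) is unchanged, and the component of $\varphi\circ TF$ at $(a,j)$ is $\gamma_{Fa,Fj}\circ\bar F$.

Since $\eta$ is strict, the unit law is (L4). For $F=\varphi$ we have $Fj=\gamma j$ and $\bar F=\bar\gamma$. For $F=p$ we have $Fj=\varepsilon j$, and $\bar F$ is an identity by Lemma 1(a). So the associative law is (L5). For general $F$, the homomorphism law is (8). ∎

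**Remark.** The equation $\gamma_{\tau_X,\ast}=1$ and the last equation of (8) are not listed in Definition 22 of the December 2018 version of [GKW]. They are the component parts of the unit and homomorphism laws, and neither follows from the other axioms.

To see this, take the poset $Y\to X\to U\leftarrow W$, with $|Y|=|W|=\underline2$ and $|X|=|U|=\underline1$. It is an operadic category in which $Y\to X$ has fibre $W$; the other fibres are forced by (A2) and (A4).

- Give the identity functor the transposition as its component at $W$, and identity components elsewhere. This violates only the last equation of (8).
- On the subcategory $W\to U$, take $\gamma_{\tau_W,\ast}$ constant and the other $\gamma$'s identities. This violates only $\gamma_{\tau_W,\ast}=1$.

Both equations hold trivially in the strict case, so Theorem A is unaffected.
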